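\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{claim}{Claim}
\newtheorem{fact}{Fact}
\newcommand{\MTJ}{\textnormal{\textsc{mtj}}}
\newcommand{\TAR}{\textnormal{\textsc{tar}}}
\newcommand{\Pum}{\textnormal{\textsc{pum}}}
\newcommand{\tree}{\textnormal{\textsc{treeminor}}}
\newcommand{\tw}{\textnormal{\textsc{tw}}}
\newcommand{\td}{\textnormal{\textsc{td}}}
\newcommand{\bip}{\mathrm{bip}}
\newcommand{\pos}{\operatorname{pos}}

\title{Tight Structural Bounds on Independent Set Reconfiguration Thresholds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The reconfiguration thresholds of a graph measure how many tokens must jump
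at once (MTJ), or wait in a buffer (TAR), to turn one independent set into
another of the same size. De Berg, Jansen and Mukherjee conjectured that a
hereditary graph class has a large TAR threshold only if it contains a deep
complete binary tree as a bipartite topological double minor. We prove this
conjecture. If the deepest such tree has depth $d$, then the threshold is
$2^{O(d)}$, and it is $O(td)$ for graphs of treewidth $t$. We also improve
their bound on the MTJ threshold in terms of the largest pumpkin size $k$
from $2^{O(k^2\log k)}$ to $2^{O(k)}$. All three bounds are optimal up to
the hidden constants.
\end{abstract}

\section{Introduction}

In independent set reconfiguration, tokens sit on an independent set of a
graph. They must be brought to another independent set without ever
occupying two adjacent vertices. Under \emph{Token Addition Removal}
(TAR)~\cite{Ito}, tokens move one at a time between the graph and a buffer.
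Under \emph{Token Jumping}~\cite{KMM} a token moves directly to another
vertex, and under \emph{Multiple Token Jumping} (MTJ) several tokens may do
so together. Much of the literature concerns the complexity of deciding
whether a transformation exists; see for instance~\cite{Ito,KMM,LM}.

De Berg, Jansen and Mukherjee~\cite{BJM} asked which structures force the
buffer or the jumps to be large. They bounded the MTJ threshold by
$(k^3+k^2)^{k^2+1}+1$, where $k$ is the size of the largest \emph{pumpkin}
subgraph, and gave examples with threshold $2^{\Omega(k)}$. They bounded the
TAR threshold by the pathwidth. This is not a characterization, since trees
have unbounded pathwidth and threshold one. They also showed that a complete
binary tree of depth $d$, occurring as a \emph{bipartite topological double
minor} (BTD-minor), forces a hereditary class to have TAR threshold
$\Omega(d)$. Their main open problem was the conjecture that these trees are
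the only obstruction.

Bulteau, Marchand and Ponty~\cite{BMP} later connected TAR reconfiguration
in bipartite graphs to directed pathwidth. Erde~\cite{Erde} proved that large
directed pathwidth forces every fixed arborescence as a butterfly minor, but
arborescences themselves have directed pathwidth zero. Hatzel, Kwon, Lee and
Wiederrecht~\cite{HKLW} determined the obstructions for the larger parameter
cycle rank, and listed the question for directed pathwidth as open. To our
knowledge, both the conjecture and the gap in the pumpkin bound have remained
unresolved.

\subparagraph*{Our contribution.}
We prove the conjecture. If $d$ is the depth of the deepest complete binary
tree that is a BTD-minor of an induced bipartite subgraph of $G$, then
\[
 \TAR(G)\le 2^{O(d+1)}
 \qquad\text{and}\qquad
 \TAR(G)\le 42\,(\tw(G)+1)(d+1),
\]
where $\tw$ denotes treewidth (Theorems~\ref{thm:main} and~\ref{thm:tw}). The
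first bound characterizes the hereditary classes of bounded TAR threshold.
The second determines the threshold of a hereditary class of bounded
treewidth up to a constant factor. For token jumping we prove
$\MTJ(G)\le(4e)^k$ (Theorem~\ref{thm:mtj}), which matches the known lower
bound up to the base of the exponential.

The central step for TAR is a routing lemma: in a digraph without a large
bramble, one vertex can be joined to another by a path whose removal hardly
lowers the required buffer size. Repeated use of this lemma produces the
tree. The resulting product bound is analogous to the theorem of Groenland,
Joret, Nadara and Walczak~\cite{GJNW} on undirected pathwidth. The division
into a recursive case and a grid case also appears in~\cite{HKLW}. In the
grid case we need only the undirected grid theorem of Chekuri and
Chuzhoy~\cite{CC}. We use neither the directed grid theorem~\cite{KK} nor its
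recently announced polynomial version~\cite{Campos}.

\subparagraph*{Organization.}
Section~\ref{sec:prelim} collects graph-theoretic tools, and
Section~\ref{sec:basic} translates reconfiguration into the language of
digraphs. The MTJ threshold is treated in Section~\ref{sec:mtj} and the TAR
threshold in Section~\ref{sec:tar}.

\section{Preliminaries}\label{sec:prelim}

Graphs are finite and simple, and \emph{disjoint} means vertex-disjoint. The
partite sets $I,J$ of a bipartite graph are its \emph{sides}. A path is odd
or even according to its number of edges, and $P[u,v]$ is the subpath of $P$
between $u$ and $v$. An \emph{odd ear} of a subgraph is an odd path meeting
it exactly in its two ends. We write $T_d$ for the complete binary tree of
depth $d$, which has $2^{d+1}-1$ vertices.

The \emph{treedepth} $\td(G)$ is zero for the empty graph, is
$1+\min_v\td(G-v)$ for a connected graph, and is otherwise the maximum over
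the components. It does not increase when taking subgraphs.

\begin{fact}[{\cite[Theorem 2 and Lemma 4]{Brianski}}]\label{fact:td}
A $2$-connected graph $G$ has a cycle of length at least $\td(G)$. For any
distinct vertices $a,b$ it has an $a$--$b$ path of length at least
$\td(G-b)$.
\end{fact}

A \emph{grid model} of order $n$ in $G$ is a minor model of the $n\times n$
grid. It consists of disjoint connected \emph{branch sets} for the grid
vertices and a fixed edge of $G$ for each grid edge. We identify rows,
columns and subgrids with the unions of their branch sets. Subgrids always
use consecutive rows and columns. If $|W|<n$, then all rows and columns
avoiding $W$ lie in one component of $G-W$, called the \emph{bulk}.

\begin{fact}[\cite{CC}]\label{fact:grid}
There is a polynomial $f$ such that every graph of treewidth at least $f(n)$
has a grid model of order $n$.
\end{fact}

A vertex set $Y$ is \emph{well-linked} if any two of its subsets of equal
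size $\ell$ are joined by $\ell$ disjoint paths. A graph containing such a
set has treewidth at least $|Y|/4-1$; see~\cite{Reed}. We also use two
elementary routing properties of grids.
\begin{enumerate}[(G1)]
\item For $p\le r$, any $p$ vertices of row $1$ can be joined, in
left-to-right order, to any $p$ vertices of row $r$ by disjoint paths in the
first $r$ rows. This follows from Menger's theorem and planarity.
\item Any $p$ disjoint non-crossing pairs of vertices of row $1$ can be
joined by disjoint paths in the first $p+1$ rows. Route each pair below the
pairs nested inside it.
\end{enumerate}

A nonempty vertex set of a digraph $D$ is \emph{strong} if it induces a
strongly connected subdigraph. In this paper a \emph{bramble} is a family of
pairwise intersecting strong sets, or of pairwise intersecting connected sets
in an undirected graph. Let $w(D)$ be the least $w$ such that every bramble
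of $D$ has a hitting set of size at most $w$. This number does not increase
when taking subdigraphs. If a bramble is fixed and $W$ does not hit it, then
the members avoiding $W$ lie in a single (strong) component after deleting
$W$. We denote this component by $\beta(W)$.

\section{Definitions and Basic Facts for the Thresholds}\label{sec:basic}

\subparagraph*{The two thresholds.}
Let $I,J$ be independent sets of equal size. A \emph{$k$-TAR reconfiguration}
from $I$ to $J$ is a sequence of independent sets of size at least $|I|-k$ in
which each step adds or removes one vertex. A \emph{$k$-MTJ reconfiguration}
is a sequence of independent sets of size $|I|$ in which each step replaces
at most $k$ vertices. The thresholds $\TAR(G)$ and $\MTJ(G)$ are the least
$k$ that suffice for all such pairs in $G$. Parameters of a class $\Pi$ are
suprema over its graphs, and $\Pi_\bip$ consists of the bipartite graphs in
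$\Pi$. A class is \emph{hereditary} if it is closed under induced subgraphs.

\subparagraph*{The obstructions.}
A \emph{pumpkin} is a union of at least two internally disjoint odd paths
with the same ends. Let $\Pum(G)$ be the largest number of vertices of a
pumpkin subgraph of $G$, or zero if there is none. A connected bipartite
graph is \emph{bistable} if its two sides are precisely its maximum
independent sets. The size of a side is its \emph{rank}.

\begin{definition}
A \emph{weak model} of a tree $T$ in a bipartite graph consists of disjoint
bistable subgraphs $\varphi(v)$ for $v\in V(T)$, called \emph{pieces}, and
two paths for each edge $uv$ of $T$. One path joins $I\cap\varphi(u)$ to
$J\cap\varphi(v)$, and the other joins $J\cap\varphi(u)$ to
$I\cap\varphi(v)$. The interiors of all paths are disjoint from each other
and from the pieces. The model is a \emph{BTD-minor model} if every piece is
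an edge or an even cycle.
\end{definition}

Let $\tree(G)$ be the largest $d$ such that an induced bipartite subgraph of
$G$ has a BTD-minor model of $T_d$, or zero if $G$ has no edges. For
bipartite graphs this is the parameter of~\cite{BJM}, and for hereditary
classes $\tree(\Pi)=\tree(\Pi_\bip)$.

\begin{fact}[{\cite[Proposition 1, Lemmas 5 and 6, Theorems 7 and 15]{BJM}}]
\label{fact:bjm}\leavevmode
\begin{enumerate}[(a)]
\item A $k$-TAR reconfiguration from $I\setminus J$ to $J\setminus I$ in
$G[I\Delta J]$ yields one from $I$ to $J$ in $G$.
\item Let $G$ be bipartite, with equal sides and no isolated vertices. If $S$
is a minimal nonempty subset of a side with $|N(S)|\le|S|$, then $G[N[S]]$ is
bistable.
\item A bistable graph has a perfect matching and no cutvertex.
\item $\MTJ(G)$ is at most the largest rank of an induced bistable subgraph
of $G$, or at most one if there is none.
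\item There is $c_1>0$ such that $\TAR(\Pi)\ge c_1\tree(\Pi_\bip)$ for every
hereditary class $\Pi$.
\end{enumerate}
\end{fact}

\begin{proposition}\label{prop:reduce}
Let $k\ge1$. If every induced bistable subgraph of $G$ has a $k$-TAR
reconfiguration between its sides, then $\TAR(G)\le k$.
\end{proposition}
\begin{proof}
We use induction on $|V(G)|$. By Fact~\ref{fact:bjm}(a), assume that the
source $I$ and the target $J$ partition $V(G)$. If a vertex $v$ is isolated,
then by symmetry $v\in J$. Move a token from any $u\in I$ to $v$, and
continue in $G-\{u,v\}$. Otherwise take $S\subseteq J$ as in
Fact~\ref{fact:bjm}(b). Reconfigure $N(S)$ to $S$ inside $G[N[S]]$, which
contains no neighbor of $I\setminus N(S)$. Then continue in $G-N[S]$.
\end{proof}

\subparagraph*{The associated digraph.}
We use a classical construction, also employed in~\cite{BMP}. Let $H$ be
bipartite with a perfect matching $M$, and denote the ends of $v\in M$ by
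$v^-\in I$ and $v^+\in J$. The digraph $D=D(H,M)$ has vertex set $M$. For
$u\ne v$ it has an arc $uv$ if $u^+v^-\in E(H)$. For $U\subseteq V(D)$, let
$H_U$ be the subgraph of $H$ induced by the ends of $U$. A directed path
$u_0u_1\dots u_\ell$ with $\ell\ge1$ gives the odd path
$u_0^+u_1^-u_1^+\dots u_\ell^-$ in $H$.

A \emph{cut} of $D$ is a pair $(L,R)$ of disjoint vertex sets with no arc
from $L$ to $R$. Its \emph{separator} is $V(D)\setminus(L\cup R)$, and its
\emph{order} is the size of the separator. A strong set avoiding the
separator lies in $L$ or in $R$. The independent sets of $H$ are exactly the
sets $L^+\cup R^-$ for cuts $(L,R)$, and the order of the cut is the number
of tokens in the buffer.

Considering cuts of order zero shows that $H$ is bistable if and only if $D$
is strongly connected. In particular, adding an odd ear to a bistable graph
keeps it bistable: extending $M$ along the ear adds to $D$ a directed path or
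cycle that starts and ends in $D$.

Let $\tau(U)$ be the least $k$ for which $H_U$ has a $k$-TAR reconfiguration
from $U^-$ to $U^+$. Thus $\tau(\emptyset)=0$.

\begin{lemma}\label{lem:tau}
Let $U\subseteq V(D)$.
\begin{enumerate}[(a)]
\item If $U'\subseteq U$, then
$\tau(U')\le\tau(U)\le\tau(U')+|U\setminus U'|$.
\item $\tau(U)$ is the maximum of $\tau$ over the strong components of $D[U]$.
\item If $(\emptyset,U)=(L_0,R_0),\dots,(L_m,R_m)=(U,\emptyset)$ are cuts of
$D[U]$ of order at most $w$, then
\[
 \tau(U)\le 2w+\max_i\max\{\tau(R_{i-1}\cap L_i),\ \tau(L_{i-1}\cap R_i)\}.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Restricting a cut to $U'$ does not increase its order. For the second
inequality, keep the tokens of $U\setminus U'$ in the buffer while
reconfiguring $U'$.

(b) Reconfigure the strong components one at a time in reverse topological
order. The lower bound follows from~(a).

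(c) Let $W,W'$ be the independent sets of cuts $i-1$ and $i$. Starting from
$W$, remove the tokens on the at most $2w$ matching edges in the two
separators. The remaining tokens lie in $W\cap W'$ or belong to
$U_1=R_{i-1}\cap L_i$ or $U_2=L_{i-1}\cap R_i$. All ends of $U_1\cup U_2$ lie
in $W\cup W'$, so they have no neighbor in $W\cap W'$. There is no arc
between $U_1$ and $U_2$ in either direction. We can therefore reconfigure
$U_1$, then reconfigure $U_2$ backwards, and finally add the missing vertices
of $W'$.
\end{proof}

Note that the cuts in part (c) need not be nested.

\section{The Threshold for Multiple Token Jumping}\label{sec:mtj}

The argument of~\cite{BJM} bounds the depth and the degree of a search tree
separately. We trade the two against each other. Parts of large treedepth
contain long paths, so only few of them can be attached to the same two
vertices on opposite sides.

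\begin{theorem}\label{thm:mtj}
Every graph $G$ satisfies $\MTJ(G)\le(4e)^{\Pum(G)}$, and every hereditary
class $\Pi$ satisfies $\MTJ(\Pi)\le(4e)^{\Pum(\Pi_\bip)}$.
\end{theorem}
\begin{proof}
By Fact~\ref{fact:bjm}(d), it suffices to show that a bistable graph $H$ with
$\Pum(H)=k$ has rank at most $(4e)^k$. This is clear for a single edge.
Otherwise $H$ is $2$-connected. Its cycles are pumpkins, so $\td(H)\le k$ by
Fact~\ref{fact:td}. Fix a perfect matching and let $D$ be the associated
digraph.

For $a,b\in V(D)$, possibly equal, an \emph{$(a,b)$-part} is a nonempty set
$C\subseteq V(D)\setminus\{a,b\}$ such that $H_C$ is connected and every
vertex of $C$ lies on a directed $a$--$b$ walk with interior in $C$. Put
$\delta(C)=\td(H_C)-1$, so that $1\le\delta(C)\le k-1$.

\begin{claim}\label{cl:parts}
Disjoint $(a,b)$-parts $C_1,\dots,C_m$ satisfy $\sum_i\delta(C_i)\le k-1$.
\end{claim}
\begin{proof}
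We may assume $m\ge2$. Take the subgraph of $H$ induced by $a^+$, $b^-$ and
the ends of $C_i$, and add $a^+b^-$ as a matching edge. The associated
digraph is strongly connected, so this graph is bistable and hence
$2$-connected. By Fact~\ref{fact:td} it has an $a^+$--$b^-$ path of length at
least $\td(H_{C_i})\ge2$. This is an odd path of $H$ with at least
$\delta(C_i)$ interior vertices, all in $H_{C_i}$. Together the $m$ paths
form a pumpkin, which has at most $k$ vertices.
\end{proof}

Let $\alpha_j=(4k)^{j-1}/j!$. Then $1=\alpha_1\le\dots\le\alpha_k$.

\begin{claim}
An $(a,b)$-part $C$ with $\delta(C)=j$ has at most $j\alpha_j$ vertices.
\end{claim}
\begin{proof}
If $j=1$, then $H_C$ is a star with a perfect matching, so $|C|=1$. Let
$j\ge2$. Since $H_C$ is connected, some $v\in C$ satisfies
$\td(H_{C\setminus\{v\}})<\td(H_C)$. For $a'\in\{a,v\}$ and $b'\in\{v,b\}$,
let $Z_{a',b'}$ be the set of interior vertices of directed $a'$--$b'$ walks
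with interior in $C\setminus\{v\}$. Cutting the $a$--$b$ walks at their
visits to $v$ shows that these four sets cover $C\setminus\{v\}$.

The weak components of $D[Z_{a',b'}]$ are disjoint $(a',b')$-parts with
$\delta\le j-1$. By induction and Claim~\ref{cl:parts}, we get
$|Z_{a',b'}|\le(k-1)\alpha_{j-1}$. Hence
$|C|\le1+4(k-1)\alpha_{j-1}\le4k\alpha_{j-1}=j\alpha_j$.
\end{proof}

For any $r\in V(D)$, the weak components of $D-r$ are $(r,r)$-parts. By the
two claims, the rank of $H$ is at most
$1+(k-1)\alpha_k\le(4k)^k/k!\le(4e)^k$.
\end{proof}

There are graphs with $\Pum(G)\le k$ and $\MTJ(G)=2^{\Omega(k)}$
\cite[Proposition 10]{BJM}. The worst-case threshold is therefore
$2^{\Theta(k)}$.

\section{The Threshold for Token Addition Removal}\label{sec:tar}

Throughout this section $H$ is a bipartite graph with a perfect matching, and
$D$ is the associated digraph. We first find a deep weak model when $\tau$ is
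much larger than $w(D)$. We then turn weak models into BTD-minor models.
Finally we treat the case that $w(D)$ is large.

\subsection{TAR Threshold in Terms of Weak Models}

The following routing lemma is the main tool.

\begin{lemma}\label{lem:route}
Let $w=w(D)$ and $U\subseteq V(D)$. If $t$ is reachable from $s$, then some
directed $s$--$t$ path $P$ satisfies
$\tau(U\setminus V(P))\ge\tau(U)-4w-1$.
\end{lemma}
\begin{proof}
Let $p$ be the maximum of $\tau(U\setminus V(P))$ over all $s$--$t$ paths
$P$. Call a strong set of $D$ a \emph{barrier} if it meets every $s$--$t$
path. By Lemma~\ref{lem:tau}(a,b),
\begin{equation}\label{eq:light}
 \tau(U\cap Z)\le p\quad\text{whenever $Z$ contains no barrier.}
\end{equation}
Fix an $s$--$t$ path $P_0=v_1\dots v_n$. The \emph{position} $\pos(A)$ of a
barrier $A$ is the least $i$ with $v_i\in A$.

\begin{claim}\label{cl:between}
Let $A_1,A_2,A_3$ be barriers with $\pos(A_1)\le\pos(A_2)\le\pos(A_3)$, and
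let $Q$ be a directed path from $A_1$ to $A_3$. Then $A_2$ meets
$A_1\cup V(Q)\cup A_3$.
\end{claim}
\begin{proof}
Suppose not. Then $s$ reaches $A_3$ while avoiding $A_2$, by following $P_0$
to $A_1$ and then using $A_1$ and $Q$. Also, $s$ reaches $A_2$ along $P_0$
while avoiding $A_3$. Consider the last vertex of $P_0$ in $A_2\cup A_3$. If
it is in $A_3$, we obtain an $s$--$t$ walk avoiding $A_2$. If it is in $A_2$,
we obtain one avoiding $A_3$. Both are impossible.
\end{proof}

Consequently, if these three barriers avoid a set $X$ and $A_1$ reaches $A_3$
in $D-X$, then $A_1$ reaches $A_2$ and $A_2$ reaches $A_3$ in $D-X$.

\begin{claim}\label{cl:guard}
For each $\ell$ there is a set $X_\ell$ of at most $w$ vertices such that no
strong set of $D-X_\ell$ contains barriers $A,A'$ with
$\pos(A)\le\ell<\pos(A')$.
\end{claim}
\begin{proof}
It suffices to show that the strong sets containing such a pair form a
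bramble. Let $B_1,B_2$ be two of them, with pairs $A_1,A_1'$ and $A_2,A_2'$,
where $\pos(A_1)\le\pos(A_2)$. Apply Claim~\ref{cl:between} to $A_1,A_2,A_1'$
and a path inside $B_1$. It shows that $A_2\subseteq B_2$ meets $B_1$.
\end{proof}

Call $i\in\{0,\dots,n\}$ \emph{cheap} if $D$ has a cut $(L_i,R_i)$ of order
at most $w$ such that all barriers contained in $L_i$ have position at most
$i$, and all barriers contained in $R_i$ have position greater than $i$. Fix
such a cut for each cheap index, using $(\emptyset,V(D))$ for $0$ and
$(V(D),\emptyset)$ for $n$.

Let $i<j$ be consecutive cheap indices. The set $L_i\cap R_j$ contains no
barrier, and all barriers in $Y=R_i\cap L_j$ have positions in $(i,j]$. We
will prove that
\begin{equation}\label{eq:block}
 \tau(U\cap Y)\le p+2w+1.
\end{equation}
Lemma~\ref{lem:tau}(c), applied to the fixed cuts restricted to $U$, then
gives $\tau(U)\le p+4w+1$, as required.

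\begin{claim}\label{cl:forward}
Let $|X|\le w$, and let $A,A'$ be barriers avoiding $X$ with
$i<\pos(A)\le\pos(A')\le j$. Then $A$ reaches $A'$ in $D-X$.
\end{claim}
\begin{proof}
Let $L$ be the set of vertices reachable in $D-X$ from barriers that avoid
$X$ and have position at most $\pos(A)$. Let $z$ be the largest position of a
barrier contained in $L$. By Claim~\ref{cl:between}, every barrier that
avoids $X$ and has position at most $z$ lies in $L$. The cut
$(L,V(D)\setminus(L\cup X))$ thus shows that $z$ is cheap. Since $z>i$, we
have $z\ge j$, and so $A'\subseteq L$. Hence $A'$ is reached from a barrier
of position at most $\pos(A)$. By Claim~\ref{cl:between} it is also reached
from $A$.
\end{proof}

We now reconfigure $Y$ in order of decreasing position. For $i<\ell<j$, let
$L'_\ell$ be the set of vertices reachable in $D[Y\setminus X_\ell]$ from
barriers in $Y\setminus X_\ell$ of position greater than $\ell$. Put
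$R'_\ell=Y\setminus(X_\ell\cup L'_\ell)$. Then $(L'_\ell,R'_\ell)$ is a cut
of $D[Y]$ of order at most $w$, and barriers in $R'_\ell$ have position at
most $\ell$.

Barriers in $L'_\ell$ have position greater than $\ell$. Otherwise a barrier
$A$ would be reached in $D[Y\setminus X_\ell]$ from a barrier $A'$ with
$\pos(A)\le\ell<\pos(A')$. By Claim~\ref{cl:forward} the two would lie in one
strong component of $D-X_\ell$, contrary to Claim~\ref{cl:guard}. The cuts
$(L'_j,R'_j)=(\emptyset,Y)$ and $(L'_i,R'_i)=(Y,\emptyset)$ have the same
properties.

For $i<\ell\le j$, the set $L'_\ell\cap R'_{\ell-1}$ therefore contains no
barrier. Every barrier in $R'_\ell\cap L'_{\ell-1}$ has position $\ell$, and
so contains $v_\ell$. By~\eqref{eq:light} and Lemma~\ref{lem:tau}(a), the
intersection of either set with $U$ has $\tau\le p+1$. Applying
Lemma~\ref{lem:tau}(c) to the cuts with $\ell=j,j-1,\dots,i$, restricted to
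$U\cap Y$, proves~\eqref{eq:block}.
\end{proof}

\begin{lemma}\label{lem:weak}
Let $w=w(D)$, let $A$ be a strong set with $\tau(A)>21wh$, and let
$s,t\in A$. Then $H_A$ has a weak model of $T_h$ whose root piece contains
the ends of $s$ and $t$.
\end{lemma}
\begin{proof}
For $h=0$, take $H_A$ as the only piece. Let $h\ge1$ and $q=\tau(A)$. By
Lemma~\ref{lem:tau}(a,b), no $w$ vertices hit all strong subsets of $A$ with
$\tau\ge q-w$. Hence two of these sets, $C_1$ and $C_2$, are disjoint. Choose
$u_i\in C_i$.

Apply Lemma~\ref{lem:route} four times in $D[A]$, to the pairs $(s,t)$,
$(t,u_1)$, $(u_1,u_2)$ and $(u_2,s)$. Each time let $U$ be the part of $C_1$
not yet used. This gives a closed walk through $s,t,u_1,u_2$ that avoids a
set $U_1\subseteq C_1$ with $\tau(U_1)\ge q-w-4(4w+1)\ge q-21w$. Because of
this walk, the argument can be repeated in $D[A\setminus U_1]$ for $C_2$. The
vertex set $S$ of the second walk is strong, contains $s,t,u_1,u_2$, and
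satisfies $\tau(C_i\setminus S)>21w(h-1)$ for $i=1,2$.

Let $A_i$ be a strong component of $D[C_i\setminus S]$ with
$\tau(A_i)>21w(h-1)$. In $D[C_i]$ take shortest paths from $S\cap C_i$ to
$A_i$ and from $A_i$ to $S\cap C_i$. Their interiors avoid $S\cup A_i$. The
interiors are also disjoint, since a common vertex would belong to the strong
component $A_i$. By induction, $H_{A_i}$ has a weak model of $T_{h-1}$ whose
root piece contains the matching edges at which these paths enter and leave
$A_i$. The corresponding odd paths of $H$ attach both models to the new root
piece $H_S$.
\end{proof}

\subsection{TAR Threshold in Terms of Treewidth and BTD-Minors}

We next replace the pieces by edges and cycles, at the cost of halving the
depth. The argument rests on the classical ear decomposition of matching
covered bipartite graphs; see~\cite{LP}.

\begin{lemma}\label{lem:peel}
Let $F$ be bistable, and let $K\ne\emptyset$ be a vertex set such that $F[K]$
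and $F-K$ have perfect matchings. For any vertices $x\in I$ and $y\in J$ of
$F$, there are disjoint paths $P_x,P_y$ from $x,y$ to $K$, each meeting $K$
only in its last vertex, such that:
\begin{enumerate}[(i)]
\item $P_x$ and $P_y$ have the same parity;
\item $F-(K\cup V(P_x)\cup V(P_y))$ has a perfect matching;
\item if the paths are odd, then $F-K$ contains a path from an $I$-vertex of
$P_x$ to a $J$-vertex of $P_y$ whose interior avoids both. We call it a
\emph{rung}.
\end{enumerate}
\end{lemma}
\begin{proof}
Combine the two matchings. The associated digraph is strongly connected, so
there are sets $K=K_0\subset\dots\subset K_m=V(F)$ such that
$K_i\setminus K_{i-1}$ is the interior of an odd ear $E_i$ of $F[K_{i-1}]$.
Start with trivial paths at $x$ and $y$. For $i=m,\dots,1$, move their
current ends into $K_{i-1}$ as follows, keeping them on opposite sides.

If exactly one current end is interior to $E_i$, extend its path to the end
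of $E_i$ on the same side. This vertex differs from the other current end,
which is on the opposite side. If both current ends are interior to $E_i$,
extend the paths away from each other to the two ends of $E_i$.

In all cases the unused interior vertices of $E_i$ form a possibly empty path
with an even number of vertices. This proves (ii). Parities change only when
both ends are interior to the ear, and then they change together. This proves
(i). At the first such change, the subpath of $E_i$ between the two current
ends is a rung.
\end{proof}

An \emph{$h$-handle} with \emph{feet} $a\in I$ and $b\in J$ consists of a
weak model of $T_h$ and two disjoint odd paths, its \emph{legs}, from $a$ and
$b$ to the root piece. Each leg meets the model only in its last vertex. The
handle is \emph{attached} to a subgraph if it meets that subgraph exactly in
its feet. A weak model of $T_{h+1}$ is thus a bistable graph with two
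attached $h$-handles that are disjoint except possibly for their feet.

\begin{lemma}\label{lem:handle}\leavevmode
\begin{enumerate}[(a)]
\item An $(h+1)$-handle contains a path $Q$ between its feet and an
$h$-handle attached to $Q$ at interior vertices of $Q$.
\item If an $h$-handle is attached to an odd path $Q$, then their union
contains an $h$-handle whose feet are the ends of $Q$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Fix a perfect matching of the root piece $F$, and let the legs end at
$s^-$ and $t^+$. A directed $s$--$t$ path gives an $s^-$--$t^+$ path $P$ in
$F$ whose vertex set is a union of matching edges. Let $Q$ consist of $P$ and
the legs. Take one of the $h$-handles attached to $F$, with feet $x,y$, and
apply Lemma~\ref{lem:peel} with $K=V(P)$.

If $P_x,P_y$ are even, append them to the legs of this $h$-handle. If they
are odd, then its legs, the rung, and the initial segments of $P_x,P_y$ up to
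the rung form an odd ear of its root piece. Add the ear to that piece, and
use the remaining segments of $P_x,P_y$ as legs.

(b) Let $Q$ run from $a\in I$ to $b\in J$, and let $a'\in I$ and $b'\in J$ be
the feet. If $a'$ precedes $b'$, extend the legs by the even paths $Q[a,a']$
and $Q[b',b]$. Otherwise the legs and $Q[b',a']$ form an odd ear of the root
piece. Add it to that piece, and use the odd paths $Q[a,b']$ and $Q[a',b]$ as
legs.
\end{proof}

\begin{lemma}\label{lem:convert}
A bipartite graph with a weak model of $T_{2d}$ has a BTD-minor model of
$T_d$.
\end{lemma}
\begin{proof}
We show by induction that every $2d$-handle contains a $d$-handle with the
same feet whose pieces are edges or cycles. The lemma follows by adding two
pendant edges to the root piece to serve as legs. For $d=0$, take a path
between the feet. It is odd and has length at least three, so its second edge
can serve as the piece.

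Let $d\ge1$. Let $F$ be the root piece, and let the legs end at $x\in I$ and
$y\in J$. Apply Lemma~\ref{lem:handle}(a) to the two $(2d-1)$-handles
attached to $F$. We obtain internally disjoint odd ears $Q_1,Q_2$ of $F$,
with $(2d-2)$-handles $N_1,N_2$ attached at their interior vertices. The
graph $F'=F\cup Q_1\cup Q_2$ is bistable.

We first find a cycle $Z\supseteq Q_1\cup Q_2$ such that $F'-V(Z)$ has a
perfect matching. This is an instance of a theorem of Little
(see~\cite{LP}), and it also follows from Lemma~\ref{lem:peel}. Apply that
lemma in $F\cup Q_1$ to the ends of $Q_2$, with $K$ consisting of the ends of
the second edge of $Q_1$. That edge, the two resulting paths and $Q_2$ form
$Z$. The cycle contains all of $Q_1$, because the interior vertices of $Q_1$
have degree two in $F'$.

Now apply Lemma~\ref{lem:peel} in $F'$ to $x,y$ with $K=V(Z)$. The last
vertices $x',y'$ of $P_x,P_y$ are not interior to $Q_1$ or $Q_2$, again by
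degrees. If the paths are even, append them to the legs and take $Z$ as the
root piece. Both $N_1$ and $N_2$ are attached to it.

Suppose the paths are odd. The rung and the final segments of $P_x,P_y$ form
an $x'$--$y'$ path $Z_0$ whose interior avoids $Z$. The initial segments are
even, and we append them to the legs. The cycle $Z$ splits into two odd
$x'$--$y'$ paths $Z_1,Z_2$, with $Q_1\subseteq Z_1$ say. Take the cycle
$Z_0\cup Z_1$ as the root piece. Then $N_1$ is attached to it. If
$Q_2\subseteq Z_1$, so is $N_2$. Otherwise $Q_2\subseteq Z_2$, and
Lemma~\ref{lem:handle}(b) gives a $(2d-2)$-handle in $Z_2\cup N_2$ with feet
$x',y'$.

In every case the root piece is a cycle with two attached $(2d-2)$-handles.
Apart from their feet, they avoid each other and the legs. Apply the
induction hypothesis to both.
\end{proof}

Let $H$ be bistable. Lemma~\ref{lem:weak} with $h=2(\tree(H)+1)$ and
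Lemma~\ref{lem:convert} together give
\begin{equation}\label{eq:product}
 \tau(V(D))\le 42\,w(D)\,(\tree(H)+1).
\end{equation}

\begin{theorem}\label{thm:tw}
Every graph $G$ satisfies $\TAR(G)\le42\,(\tw(G)+1)(\tree(G)+1)$.
\end{theorem}
\begin{proof}
Let $H$ be an induced bistable subgraph of $G$. A bramble of $D$ gives
pairwise intersecting connected subgraphs of $H$. By the Helly property of
subtrees, one bag of an optimal tree decomposition meets them all. The
matching edges meeting this bag hit the bramble, so $w(D)\le\tw(G)+1$. Now
use~\eqref{eq:product} and Proposition~\ref{prop:reduce}.
\end{proof}

To see that the product is needed, define a graph $O_h$ as follows. Take a
hexagon for each node of $T_h$. For each tree edge, join an edge of one
hexagon to an edge of the other by two disjoint edges, using disjoint edges
of a hexagon for its different neighbors. The graph $O_h$ is bipartite and
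outerplanar, has maximum degree at most three, and is a BTD-minor model of
$T_h$.

By Fact~\ref{fact:bjm}(e) and Proposition~\ref{prop:reduce}, some induced
bistable subgraph of $O_h$ needs a buffer of size $\Omega(h)$ between its
sides. Replace each of its vertices by $t\le2^h$ nonadjacent twins. The new
graph has treewidth less than $3t$. It has $O(4^h)$ vertices, so
$\tree=O(h)$. Recording which twin classes carry a token turns a
reconfiguration between its sides with buffer $k$ into one with buffer at
most $k/t$. Its threshold is therefore $\Omega(th)$.

\subsection{Binary Trees as the Only Obstruction}

It remains to bound $w(D)$ in terms of $\tree(H)$. A large bramble gives a
grid minor in $H$, but the branching vertices of that grid may all lie on one
side. We supply branching vertices on the other side by attaching a comb.

The first two lemmas are quantitative forms of known results, due to Marx,
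Seymour and Wollan~\cite{MSW} and to Kawarabayashi, Thomas and
Wollan~\cite{KTW}. We include proofs to make the polynomial bounds explicit.

\begin{lemma}\label{lem:rooted}
Let $g\ge\max(k,1)$, and let $G$ have a grid model of order at least
$(k^2+2)g$. Let $S$ be a set of $k$ vertices that meets the bulk of $G-W$
whenever $|W|<k$. Then there is a subgrid $\Gamma$ of order $g$, lying in
rows that avoid $S$, and there are $k$ disjoint paths from $S$ to distinct
branch sets of its top row, each meeting $\Gamma$ only in its last vertex.
\end{lemma}
\begin{proof}
Fix a spanning tree of each row. For $j\le k$, let $Y_j$ contain one vertex
from each branch set of column $j$. The bulk always meets $Y_j$, so Menger's
theorem gives $k$ disjoint $S$--$Y_j$ paths. Choose them with as few edges
outside the trees as possible. Then they meet only the $k$ rows in which they
end. Indeed, if they met another row, we could follow its tree from its
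vertex in $Y_j$ to the first vertex on a path. Rerouting that path would save
an edge outside the trees.

These $k$ path systems meet at most $k^2$ rows in total. Hence there are $g$
consecutive rows below row $k$ that they all avoid. Let $\Gamma$ lie in these
rows and in columns $k+1,\dots,k+g$. Delete $\Gamma$ from $G$, but keep the
$k$ model edges entering its first $k$ columns from above, together with
their ends in $\Gamma$.

In this graph, a set of fewer than $k$ vertices misses some column $j\le k$
and one of the paths from $S$ to $Y_j$. It also misses one of the first $k$
rows, and one of the $k$ column segments leading from row $1$ to the retained
ends. So it does not separate $S$ from these ends, and Menger's theorem gives
the paths.
\end{proof}

\begin{lemma}\label{lem:control}
There is a polynomial $f_1$ with the following property. If a graph $G$ has a
bramble that no $f_1(n)$ vertices hit, then it has a grid model of order $n$
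such that the bulk of $G-W$ is $\beta(W)$ whenever $|W|<n$.
\end{lemma}
\begin{proof}
Let $Y$ be a minimum hitting set. If $|W|<|Y|$, then $W\cup(Y\cap\beta(W))$
is also a hitting set, so
\begin{equation}\label{eq:Y}
 |Y\setminus\beta(W)|\le|W|.
\end{equation}
By Menger's theorem, $Y$ is well-linked. Let $G'$ be an edge-minimal spanning
subgraph in which $Y$ is well-linked. For a suitable polynomial $f_1$,
Fact~\ref{fact:grid} gives a grid model of order $(4n^2+2)\cdot2n$ in $G'$.

We claim that the bulk of $G'-X$ meets $Y$ whenever $|X|<2n$. Let $X$ be a
smallest counterexample, with bulk $C$. If $|W|<|X|$, then the bulk of $G'-W$
meets both $Y$ and $C$, and hence meets $X$. So Lemma~\ref{lem:rooted}
applies with $S=X$ and $g=2n$. The resulting subgrid $\Gamma$ lies in $C$,
and so do the paths, apart from their first vertices. Let $e$ be a model edge
in the last row of $\Gamma$. Two disjoint sets of equally many points on a
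line can always be matched without crossings. By (G2), any two disjoint
subsets of $X$ of equal size can thus be linked through $C$ without using
$e$.

Take disjoint paths linking two equal-size subsets of $Y$ in $G'$, orient
them, and delete their vertices in $C$. Let $X_1,X_2\subseteq X$ consist of
the vertices that lost their successor and their predecessor, respectively.
Then $|X_1|=|X_2|$. Discard $X_1\cap X_2$, and link $X_1\setminus X_2$ to
$X_2\setminus X_1$ through $C$ without $e$. The result consists of disjoint
paths linking the same two subsets of $Y$, and possibly some cycles. So $Y$
is well-linked in $G'-e$, a contradiction.

Now let $|W|<n$. By~\eqref{eq:Y}, the claim applies to
$X=W\cup(Y\setminus\beta(W))$. It shows that the bulk of $G-W$ meets
$\beta(W)$, so the two are equal. Any subgrid of order $n$ has the same bulk.
\end{proof}

A \emph{comb} in $D$ consists of a directed path, the \emph{spine}, and
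disjoint directed paths, the \emph{teeth}. Each tooth meets the spine exactly
in its first vertex, its \emph{base}, and ends in its \emph{tip}. Teeth may
be trivial, and we require the last vertex of the spine to be a trivial
tooth. In $H$, a comb gives a path with attached paths whose bases and tips
all lie in $J$.

Given a bramble of $D$, we say that $W$ \emph{blocks} a set $A$ if $D-W$ has
no path from $A$ to $\beta(W)$. The next proof follows the method of
Diestel~\cite{Diestel}, which Erde~\cite{Erde} carried over to digraphs.

\begin{lemma}\label{lem:comb}
Suppose $D$ has a bramble that no $2k$ vertices hit. Then there is a cut
$(L,R)$ with a separator $X$ of size $k$ such that $\beta(X)\subseteq R$, no
set of fewer than $k$ vertices blocks $X$, and $D[L\cup X]$ contains a comb
whose set of tips is $X$.
\end{lemma}
\begin{proof}
We construct such cuts of order $j=0,\dots,k$, starting from
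$(\emptyset,V(D))$ and the empty comb. Given $j<k$, choose such a cut of
order $j$ with $R$ minimal. We claim that for every $y\in R$, no set $W$ of
at most $j$ vertices blocks $X\cup\{y\}$.

Suppose $W$ does. Take a member $B$ of the bramble that avoids $X\cup W$, so
that $B\subseteq R\cap\beta(W)$. Every path from $L\cup X$ to $B$ meets $X$,
and stays in $R$ after its last vertex in $X$. It follows that $W$ also
blocks $L$, and that $W\setminus L$ blocks $X$. Hence $|W|=j$ and
$W\cap L=\emptyset$. Let $L'$ be the set of vertices reachable from
$L\cup X\cup\{y\}$ in $D-W$, and put $R'=V(D)\setminus(L'\cup W)$. Then
$(L',R')$ is a cut with $\beta(W)\subseteq R'\subseteq R\setminus\{y\}$.

If $|W'|<j$, then $D-W'$ has a path from $X$ to a member avoiding $W\cup W'$.
This path must meet $W$. So $W'$ neither blocks $W$ nor separates $X$ from
$W$. By Menger's theorem there are $j$ disjoint $X$--$W$ paths. Each meets
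$X$ only at its start and $W$ only at its end, so they avoid both $L$ and
$R'$. Append the path starting at the end of the spine to the spine, and
append the others to their teeth. This gives a comb in $D[L'\cup W]$ with
tips $W$, contradicting the minimality of $R$. The claim follows.

If $j=0$, let the spine consist of any $y\in R$. Otherwise let $x$ be the end
of the spine. Since $X\setminus\{x\}$ does not block $X$, the vertex $x$ has
an out-neighbor $y\in R$. Extend the spine to $y$, keeping $x$ as a trivial
tooth. In both cases $(L,R\setminus\{y\})$ is the required cut of order
$j+1$.
\end{proof}

\begin{lemma}\label{lem:large}
There is a constant $c$ such that $w(D)>2^{c(d+1)}$ implies $\tree(H)\ge d$.
\end{lemma}
\begin{proof}
Let $m=|V(O_d)|=6(2^{d+1}-1)$, and put
\[
 k=9m^2,\quad g(s)=k(s+2),\quad \nu(s)=(k^2+2)g(s),\quad
 b=\nu(1),\quad n=\nu(b).
\]
The numbers $k,b,n$ are polynomial in $m$. For suitable $c$, the digraph $D$
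therefore has a bramble that no $f_1(n)+3k$ vertices hit. Label the sides of
$O_d$ by $I$ and $J$. We will find a subdivision of $O_d$ in $H$ in which
every vertex of $O_d$ lies on its prescribed side. Such a subdivision is a
BTD-minor model of $T_d$.

\subparagraph*{Choosing the grid.}
Lemma~\ref{lem:comb} gives sets $X_J,R_J$ and a comb whose bases in $H$ lie
in $J$. Exchanging $I$ and $J$ reverses $D$ and preserves the bramble. So we
also obtain sets $X_I,R_I$ and a comb with bases in $I$. The two combs may
intersect, but only one will be used. The members avoiding $X_I\cup X_J$ give
a bramble in $H_{R_I\cap R_J}$. Apply Lemma~\ref{lem:control} there to obtain
a grid model of order $n$, which avoids both combs.

A \emph{tripod} is a subdivision of $K_{1,3}$. At each interior grid vertex,
join the model edges leading left, right and down into a tripod through the
branch set. Color the grid vertex $I$ or $J$ according to the side of the
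center of this tripod. Color the boundary vertices arbitrarily.

If some subgrid of order $b$ is entirely colored $J$, keep only that subgrid
and put $s=1$. Otherwise every subgrid of order $b$ contains the color $I$;
keep the whole grid and put $s=b$. In both cases we have a grid model of
order $\nu(s)$ and a color that occurs in every subgrid of order $s$. The
rest of the proof is symmetric in $I$ and $J$, so assume this color is $I$.

\subparagraph*{Attaching the comb.}
Let $G$ be the subgraph of $H$ induced by $X_J^+$ and the ends of $R_J$. The
comb with bases in $J$ meets $G$ exactly in its tips $X_J^+$. We check the
hypothesis of Lemma~\ref{lem:rooted} for $S=X_J^+$.

Let $W\subseteq V(G)$ with $|W|<k$, and let $W'$ be the set of matching edges
meeting $W$. Take a member $B$ avoiding $W'\cup X_I\cup X_J$. By the choice
of the grid, $H_B$ lies in the bulk of $G-W$. Since $W'$ does not block
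$X_J$, there is a path from $X_J$ to $B$ in $D-W'$. After its last vertex in
$X_J$ it stays in $R_J$. Hence $X_J^+$ meets the bulk.

Lemma~\ref{lem:rooted} now extends the $k$ teeth to distinct top-row branch
sets of a subgrid $\Gamma$ of order $g(s)$. By the Erd\H{o}s--Szekeres
theorem, some $3m$ teeth occur along this row in their order along the spine,
or in the reverse order. Group them into consecutive triples, and join each
triple along the spine. We obtain $m$ disjoint tripods with centers in $J$,
whose leaves reach the top row of $\Gamma$ one triple after another.

\subparagraph*{Routing the model.}
Since $O_d$ is outerplanar, its vertices $z_1,\dots,z_m$ can be placed on a
line so that its edges run below the line without crossings. Reserve $m$
disjoint strips of $s+2$ consecutive columns in $\Gamma$, numbered from left
to right.

To the vertices $z_i\in J$, assign tripods from the comb in left-to-right
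order. By (G1), we can use the first $3m$ rows to lead the three arms of each
such tripod to three columns of strip $i$. For $z_i\in I$, choose a grid
vertex of color $I$ in rows $3m+1,\dots,3m+s$ and in the middle $s$ columns
of strip $i$. Use its tripod, whose arms enter three columns of that strip.
Extend all arms straight down to row $3m+s+1$.

We now have disjoint tripods for $z_1,\dots,z_m$, in this order, each with
its center on the prescribed side. The at most $3m/2$ edges of $O_d$
correspond to disjoint non-crossing pairs of their leaves. Join these pairs
in the remaining rows by (G2), and discard unused arms. Lifting the grid
paths through the branch sets gives the required subdivision.
\end{proof}

We can now prove the conjecture of de Berg, Jansen and Mukherjee.

\begin{theorem}\label{thm:main}
There is a constant $c_2$ such that $\TAR(G)\le2^{c_2(\tree(G)+1)}$ for every
graph $G$. Consequently, every hereditary class $\Pi$ satisfies
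\[
 c_1\,\tree(\Pi_\bip)\ \le\ \TAR(\Pi)\ \le\ 2^{c_2(\tree(\Pi_\bip)+1)}.
\]
In particular, $\TAR(\Pi)$ is finite if and only if some complete binary tree
is not a BTD-minor of any graph in $\Pi_\bip$.
\end{theorem}
\begin{proof}
Let $d=\tree(G)$, and let $H$ be an induced bistable subgraph of $G$.
Lemma~\ref{lem:large} gives $w(D)\le2^{c(d+2)}$. By~\eqref{eq:product} and
Proposition~\ref{prop:reduce}, we get $\TAR(G)\le42(d+1)2^{c(d+2)}$. The
lower bound is Fact~\ref{fact:bjm}(e).
\end{proof}

Neither side can be improved beyond the constants. By Theorem~\ref{thm:tw},
the lower bound has the right order for every hereditary class of bounded
treewidth. For the upper bound, $\TAR(K_{n,n})=n$, since all tokens must
leave one side before any can enter the other. On the other hand,
$\tree(K_{n,n})\le\log_2 n$, since a model of $T_d$ contains $2^{d+1}-1$
disjoint edges.

\section{Conclusion}

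Complete binary trees, taken as BTD-minors, are the only obstruction to a
bounded TAR threshold in hereditary classes. The worst-case threshold is
$2^{\Theta(d)}$ in the tree depth $d$, just as the worst-case MTJ threshold
is $2^{\Theta(k)}$ in the pumpkin size $k$. We have not determined the
optimal base of either exponential. For TAR our base is large, because the
proof passes through the grid theorem. It would be interesting to know
whether the threshold is always at most $2^d$ times a polynomial in $d$.

\end{document}
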